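# Reed–Muller Codes Achieve Vanishing Bit-Error Probability Below Capacity: A Proof by Orthogonal Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves and Pfister proved that Reed–Muller (RM) codes have vanishing bit-error probability at every rate below the capacity of a binary memoryless symmetric (BMS) channel. This paper gives a short proof of their theorem, including its finite-length bound and its converse. Bessel's inequality, applied to three subspaces, shows that adding one variable to an RM code at least doubles the extrinsic signal-to-noise ratio of a code bit. The chain rule and a binomial estimate then finish the proof. The argument needs no auxiliary decoder, no Fourier expansion, no generalized Hölder inequality, and no reduction to the all-zero codeword. It also never uses channel symmetry, so it applies to every binary-input memoryless channel at rates below the symmetric capacity.

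**Index Terms:** asymmetric channels, capacity-achieving codes, conditional expectation, MMSE, Reed–Muller codes.

## I. Introduction

RM codes date from 1954 [2], [3], but the question of whether they achieve capacity was answered only recently. Kudekar et al. [4] treated the erasure channel. Reeves and Pfister [1] then treated all BMS channels under bitwise maximum-a-posteriori (bit-MAP) decoding. The purpose of this paper is to simplify the proof of the latter result.

For a binary-input memoryless channel, let $C$ be the mutual information between a uniform input and its output. This number is called the symmetric capacity, and it equals the capacity when the channel is BMS. The BMS case of the following statement is [1, Theorem 1]. Theorem 9 below gives the finite-length version.

**Theorem 1.** *Fix a binary-input memoryless channel with symmetric capacity $C\in(0,1)$. If a sequence of RM codes has lengths tending to infinity and rates tending to $R<C$, then its bit-error rate (BER) under bit-MAP decoding tends to zero.*

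Several proofs of the BMS case have followed [1]. Abbe and Sandon [5] showed that the chain rule yields a weak estimate of a bit from a shorter RM code. By combining such estimates over sunflowers of subspaces, they proved that even the block-error probability vanishes. Their later "camellia" argument [6] is a short proof for bit error, based on a majority vote and the Efron–Stein decomposition. Pfister and Reeves [7] obtained recursive bounds, including one for the minimum mean-squared error (MMSE), from two or three estimates at each stage. Most recently, Pfister [8] combined likelihood ratios from all subspaces of a given dimension using Finner's inequality [9]. This gives a BER small enough for a union bound over the block. The arguments in [6] and [8] are the simplest earlier proofs that we know, and the Appendix compares them with ours.

### A. Primary Contributions and Overview

Fix the order $r$, and let $M_m$ be the MMSE of one bit of $\mathrm{RM}(r,m)$ given the channel outputs of all the other bits. The central result is that the signal-to-noise ratio $(1-M_m)/M_m$ at least doubles when $m$ increases by one. The proof has three steps.

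- Lemma 4 shows that conditioning on the codeword and noise in one subspace, and then in another, amounts to conditioning on the intersection. This is Fubini's theorem.
- Lemma 5 deduces that conditioning a centered invariant random variable on a subspace of codimension $k$ retains at most a fraction $2^{-k}$ of its variance. This is Bessel's inequality.
- Lemma 7 applies this to the conditional mean of a code bit and obtains the doubling. This is the Cauchy–Schwarz inequality.

Two known facts complete the argument. Removing $o(\sqrt m)$ variables hardly changes the rate (Lemma 2), and a rate bounded below $C$ keeps the MMSE away from one (Lemma 8). Both are proved here.

The extrinsic MMSE, the role of the variance $M(1-M)$, and the slow change in rate come from [1]. The chain-rule bound is from [5], [6], and our three subspaces form a small sunflower in the sense of [5]. An MMSE recursion in $m$ and the use of three half-length codes both appear in [7]. For functions of the noise alone, bounds like Lemma 5 underlie [5]–[7], where they are derived from orthogonal expansions. Our contribution is to condition on the codeword together with the noise, to obtain the variance bound from three projections, and to turn it into the doubling inequality with one inner product.

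### B. Other Consequences

For asymmetric channels, the earlier results that we know transmit a random coset of the RM code, which symmetrizes the channel (see [10, Section II]). Theorem 1 shows that the RM code itself suffices for bit error.

### C. Open Problems

Like the theorem of [1], our result concerns bit error. Our bound decays exponentially in $\sqrt m$, which is too slow for a union bound over $2^m$ bits. On BMS channels, the bound in [8] is much stronger. It would be interesting to prove that the block-error probability also vanishes on asymmetric channels without a random coset.

### D. Notation

Code positions are indexed by $V=\mathbb F_2^m$, and $N=2^m$. For $S\subseteq V$, we write $X_S=(X_v)_{v\in S}$ and $X_{\sim v}=X_{V\setminus\{v\}}$. For real random variables, $\langle F,G\rangle=\mathbb E[FG]$ and $\|F\|^2=\mathbb E[F^2]$. Information is measured in bits. The binary entropy function is $h_b$, and $h_b^{-1}$ is its inverse with values in $[0,\frac12]$. Basic properties of information [12] are used freely.

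## II. Reed–Muller Codes

For integers $r,m\ge0$, the code $\mathrm{RM}(r,m)$ consists of the functions $p\colon V\to\mathbb F_2$ of the form

$$
p(v)=\sum_{A\subseteq\{1,\dots,m\},\ |A|\le r}\alpha_A\prod_{i\in A}v_i,\qquad \alpha_A\in\mathbb F_2. \tag{1}
$$

We allow $r\ge m$, in which case the code contains every function. The coefficients are uniquely determined by $p$ [11, Ch. 13], so the rate is $R(r,m)=2^{-m}\sum_{i\le r}\binom mi$.

Throughout, $p$ is a uniform random codeword, meaning that the $\alpha_A$ are independent fair bits. The channel input $\boldsymbol X$ is given by $X_v=(-1)^{p(v)}$. The constant term makes each $X_v$ uniform on $\{\pm1\}$. We use two standard properties.

*Symmetry.* An invertible affine change of variables preserves degree, so it preserves the law of $\boldsymbol X$. In particular, (1) holds with independent fair coefficients in every basis of $V$.

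*Nesting.* Let $S$ be spanned by the basis vectors with indices in $J$. Restricting $p$ to $S$ keeps exactly the terms of (1) with $A\subseteq J$. Hence $X_S$ and $(\alpha_A)_{A\subseteq J}$ determine each other, and $X_S$ is a uniform codeword of $\mathrm{RM}(r,\dim S)$.

**Lemma 2 (Rate Change).** *For $m\ge1$ and $0\le k\le m$,*

$$
R(r,m-k)-R(r,m)\le k/\sqrt m .
$$

*Proof.* See Section VI-A.

## III. Background

### A. Binary-Input Memoryless Channels

Write the channel output as $Y_v=\varphi(X_v,Z_v)$, where the noise variables $Z_v$ are i.i.d. and independent of $\boldsymbol X$. Every binary-input memoryless channel has this form: let $Z_v$ hold one sample of the output for each of the two inputs, and let $\varphi$ select the appropriate sample. Permuting the positions by an invertible affine map preserves the joint law of $(\boldsymbol X,\boldsymbol Z,\boldsymbol Y)$.

### B. MMSE and Bit Error Rate

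Let $B$ be uniform on $\{\pm1\}$, let $U$ be any observation, and put $g=\mathbb E[B\mid U]$. The tower property gives $\langle B,g\rangle=\|g\|^2$, so the MMSE is

$$
M=\|B-g\|^2=1-\|g\|^2 .
$$

The posterior probability of the value $b$ is $(1+bg)/2$. Since $|g|\ge g^2$, the error probability of the MAP decision satisfies

$$
2\,\mathsf{BER}(B\mid U)=1-\mathbb E|g|\le M. \tag{2}
$$

Since $\ln(1+x)\le x$, we also have

$$
I(B;U)=\mathbb E\log_2(1+Bg)\le\frac{\langle B,g\rangle}{\ln2}\le2(1-M). \tag{3}
$$

## IV. Preliminary Results

### A. Conditioning on a Subspace

**Definition 3.** For a linear subspace $S\subseteq V$ and a square-integrable function $F$ of $(\boldsymbol X,\boldsymbol Z)$, let

$$
P_SF=\mathbb E\big[F\mid X_S,\,Z_{S\setminus\{0\}}\big].
$$

Thus $P_S$ is an orthogonal projection, and $P_{\{0\}}F=\mathbb E[F\mid X_0]$. We call $F$ *invariant* if it is almost surely unchanged whenever the positions of $(\boldsymbol X,\boldsymbol Z)$ are permuted by an invertible linear map.

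**Lemma 4 (Intersection).** *For all subspaces $S,T\subseteq V$, we have $P_SP_T=P_{S\cap T}$.*

*Proof.* Extend a basis of $S\cap T$ to a basis of $S$ and to a basis of $T$. Their union is linearly independent, so it extends to a basis of $V$. Expand $p$ as in (1) in this basis.

The coefficients $\alpha_A$ and the noise variables $Z_v$ form one independent family. By nesting, each of $P_S$, $P_T$, and $P_{S\cap T}$ keeps a subfamily fixed and integrates out the rest. The subfamily for $S\cap T$ is the intersection of those for $S$ and $T$. The claim follows from Fubini's theorem. ∎

### B. Three Subspaces

**Lemma 5 (Halving).** *If $F$ is invariant and $\mathbb E[F\mid X_0]=0$, then every subspace $S$ of dimension $j$ satisfies*

$$
\|P_SF\|^2\le2^{j-m}\|F\|^2 .
$$

*Proof.* Subspaces of equal dimension are related by an invertible linear map, which preserves both $F$ and the law of $(\boldsymbol X,\boldsymbol Z)$. Hence $b_j=\|P_SF\|^2$ depends only on $j=\dim S$. By assumption, $b_0=0$.

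For $1\le j<m$, take subspaces $K\subset L$ of dimensions $j-1$ and $j+1$. The quotient $L/K$ has three nonzero elements. So there are three $j$-dimensional subspaces $S_1,S_2,S_3$ between $K$ and $L$, and any two of them meet in $K$. By Lemma 4, the operators

$$
P_K,\qquad P_{S_1}-P_K,\qquad P_{S_2}-P_K,\qquad P_{S_3}-P_K
$$

are orthogonal projections whose pairwise products are zero. Each has the same value on $P_LF$ as on $F$. Bessel's inequality for $P_LF$ therefore gives

$$
b_{j-1}+3(b_j-b_{j-1})\le b_{j+1},
$$

which rearranges to $b_{j+1}-2b_j\ge b_j-2b_{j-1}$. Since $b_1-2b_0\ge0$, induction gives $b_{j+1}\ge2b_j$ for all $0\le j<m$. Finally, $b_m\le\|F\|^2$. ∎

**Example 6.** Take $\mathrm{RM}(1,2)$ and $K=\{0\}$. Each $S_i$ adds one code bit to $X_0$. Given $X_0$, these three bits are dependent, because their product is $X_0$. They are nevertheless pairwise independent, which is all that Bessel's inequality needs. This is why the codeword can stay random in our proof.

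## V. Proof of Main Result

### A. The Extrinsic MMSE

Fix $r$ and the channel. For $0\le j\le m$, let $V_j=\mathbb F_2^j\times\{0\}^{m-j}$ and define

$$
g_j=\mathbb E\big[X_0\mid Y_{V_j\setminus\{0\}}\big],\qquad M_j=1-\|g_j\|^2 .
$$

By nesting, $M_j$ is the extrinsic MMSE of $\mathrm{RM}(r,j)$, so it does not depend on $m$. Translation symmetry and (2) show that every position $v$ of $\mathrm{RM}(r,m)$ satisfies

$$
\mathsf{BER}(X_v\mid\boldsymbol Y)\le\mathsf{BER}(X_0\mid Y_{\sim0})\le M_m/2. \tag{4}
$$

### B. What Is One More Variable Worth?

**Lemma 7 (Doubling).** *For $0\le j\le m$,*

$$
(1-M_j)\,M_m\ \le\ 2^{j-m}\,M_j\,(1-M_m)\ \le\ 2^{j-m}.
$$

*Proof.* Put $F_j=g_j-(1-M_j)X_0$. The tower property gives $\langle g_j,X_0\rangle=\langle g_j,g_m\rangle=1-M_j$. Expanding the inner products, we find that

$$
\langle F_j,F_m\rangle=(1-M_j)M_m,\qquad\|F_j\|^2=(1-M_j)M_j .
$$

The variable $F_m$ is orthogonal to $1$ and to $X_0$. These span the functions of $X_0$, so $\mathbb E[F_m\mid X_0]=0$. An invertible linear map fixes position $0$, preserves the joint law, and merely reorders the observations $Y_{\sim0}$. It therefore leaves $g_m$ unchanged, and $F_m$ is invariant.

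Since $P_{V_j}F_j=F_j$, the Cauchy–Schwarz inequality and Lemma 5 give

$$
\big[(1-M_j)M_m\big]^2=\langle F_j,P_{V_j}F_m\rangle^2\le2^{j-m}\,(1-M_j)M_j\,(1-M_m)M_m .
$$

If $(1-M_j)M_m=0$, there is nothing to prove. Otherwise, divide by it. ∎

### C. A Bound on the Extrinsic MMSE via the Chain Rule

**Lemma 8.** *For every $m\ge0$, we have $C-R(r,m)\le2(1-M_m)$.*

*Proof.* Order the positions arbitrarily. Then

$$
\begin{aligned}
N\,R(r,m)\ge I(\boldsymbol X;\boldsymbol Y)&\ge\sum_v I(X_v;Y_v\mid Y_{<v})\\
&=\sum_v\big[I(X_v;Y_{\le v})-I(X_v;Y_{<v})\big]\\
&\ge\sum_v\big[C-I(X_v;Y_{\sim v})\big].
\end{aligned}
$$

By translation symmetry and (3), each $I(X_v;Y_{\sim v})$ is at most $2(1-M_m)$. ∎

### D. RM Codes Achieve Capacity

*Proof of Theorem 1.* Let $m\ge1$ and $0\le k\le m$. Lemmas 2 and 8 give

$$
C-R(r,m)-k/\sqrt m\ \le\ C-R(r,m-k)\ \le\ 2(1-M_{m-k}).
$$

Multiplying by $M_m$ and applying Lemma 7, we obtain

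$$
\Big(C-R(r,m)-\frac k{\sqrt m}\Big)M_m\le2^{1-k}. \tag{5}
$$

This holds for every $r$. Along the given code sequence, it follows that $\limsup M_m\le2^{1-k}/(C-R)$ for each fixed $k$. Hence $M_m\to0$, and (4) completes the proof. ∎

The same inequalities give finite-length bounds. To state them, let

$$
\eta(m)=\frac{3+\frac12\log_2m}{\sqrt m},
$$

and, as in [1], let $\psi(u)=1-(1-2h_b^{-1}(u))^2$ and $\Psi(u)=\int_0^u\psi(t)\,dt$. The integer $k_0=\lceil\frac12\log_2m\rceil$ satisfies $0\le k_0\le m$ and

$$
k_0/\sqrt m+2^{1-k_0}\le\eta(m). \tag{6}
$$

**Theorem 9.** *Let $\mathrm{RM}(r,m)$, with $m\ge1$ and rate $R$, be used on a binary-input memoryless channel with symmetric capacity $C\in(0,1)$. Let $v$ be any position. If $R<C$, then*

$$
\mathsf{BER}(X_v\mid\boldsymbol Y)\le\frac{\min\big\{\tfrac12\eta(m),\ 2^{\,2-(C-R)\sqrt m/2}\big\}}{C-R}. \tag{7}
$$

*If $R>C$, then*

$$
\mathsf{BER}(X_v\mid\boldsymbol Y)\ge\mathsf{BER}(X_v\mid Y_v)-\frac{1-C}2\sqrt{\frac{\eta(m)}{\Psi(R-C)}}. \tag{8}
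$$

*Proof.* Suppose that $R<C$. Taking $k=k_0$ in (5), and using $M_m\le1$ and (6), gives $(C-R)M_m\le\eta(m)$. Taking $k=\lfloor(C-R)\sqrt m/2\rfloor$ instead gives $\frac12(C-R)M_m\le2^{2-(C-R)\sqrt m/2}$. Together with (4), these prove (7). The converse (8) follows by applying Lemma 7 to a longer code, as shown in Section VI-B. ∎

**Remark 10.** Theorem 9 contains all of [1, Theorem 36], the finite-length form of the main result of that paper. With $\rho(m)=(6\ln m+34)/(5\sqrt m)$, the upper bound there is $\rho(m)/(2(C-R))$, and the term subtracted in the converse is

$$
(1-C)\sqrt{\frac{\ln(2)\,\rho(m)}{2\,\psi(1-C)\,\Psi(R-C)}} .
$$

Both bounds follow from ours because $\eta(m)\le\rho(m)$, $\psi\le1$, and $\frac14\le\frac{\ln2}2$.

The limiting statements follow as well. By (9) below, consecutive orders $r$ give rates at most $1/\sqrt{m+1}$ apart, so every $R\in[0,1]$ is the limiting rate of some RM sequence. If the limiting rate exceeds $C$, then (8) and the trivial bound $\mathsf{BER}(X_v\mid\boldsymbol Y)\le\mathsf{BER}(X_v\mid Y_v)$ show that the BER tends to that of a single channel use.

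## VI. Proofs

### A. The Rate Change

*Proof of Lemma 2.* Let $n\ge0$ and $t=\lceil n/2\rceil$. Since $(2i-1)(2i+1)\le(2i)^2$, the largest binomial coefficient satisfies

$$
2^{-n}\binom n{\lfloor n/2\rfloor}=\prod_{i=1}^t\frac{2i-1}{2i}\le\prod_{i=1}^t\sqrt{\frac{2i-1}{2i+1}}\le\frac1{\sqrt{n+1}}. \tag{9}
$$

For $\ell\ge1$, Pascal's rule and (9) give

$$
R(r,\ell-1)-R(r,\ell)=2^{-\ell}\binom{\ell-1}r\le\frac1{2\sqrt\ell}\le\sqrt\ell-\sqrt{\ell-1}.
$$

Summing over $m-k<\ell\le m$ bounds the rate change by $\sqrt m-\sqrt{m-k}\le k/\sqrt m$. ∎

### B. Rates Above Capacity

This subsection is not needed for Theorem 1 or for (7).

*Proof of (8).* By symmetry, take $v=0$. Put $\delta=R-C$, $k=k_0$, and $u=\max\{0,\delta-k/\sqrt m\}$.

First, let $(\boldsymbol X',\boldsymbol Y')$ be the input and output for $\mathrm{RM}(r,m+k)$, which has length $N'=2^{m+k}$. The channel is memoryless, so $I(\boldsymbol X';\boldsymbol Y')\le N'C$. Lemma 2, subadditivity of entropy, Fano's inequality, and (4) then give

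$$
\delta-\frac k{\sqrt m}\le R(r,m+k)-C\le\frac{H(\boldsymbol X'\mid\boldsymbol Y')}{N'}\le H(X_0'\mid\boldsymbol Y')\le h_b(M_{m+k}/2).
$$

Thus $\psi(u)\le4h_b^{-1}(u)\le2M_{m+k}$. Since $\psi$ is increasing with values in $[0,1]$,

$$
\Psi(\delta)\le(\delta-u)+\psi(u)\le k/\sqrt m+2M_{m+k}.
$$

Lemma 7 gives $(1-M_m)M_{m+k}\le2^{-k}$. Multiplying the last display by $1-M_m$ and using (6), we conclude that

$$
(1-M_m)\,\Psi(\delta)\le\eta(m). \tag{10}
$$

Now return to $\mathrm{RM}(r,m)$. If an observation of a uniform bit has conditional densities $w_+$ and $w_-$ with respect to a common measure, then twice its BER equals $\int\min\{w_+,w_-\}$. The observations $Y_0$ and $Y_{\sim0}$ are independent given $X_0$, and $\min\{ab,cd\}\ge\min\{a,c\}\min\{b,d\}$ for nonnegative numbers. Therefore

$$
\begin{aligned}
\mathsf{BER}(X_0\mid\boldsymbol Y)&\ge\mathsf{BER}(X_0\mid Y_0)\cdot2\,\mathsf{BER}(X_0\mid Y_{\sim0})\\
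&\ge\mathsf{BER}(X_0\mid Y_0)\big(1-\sqrt{1-M_m}\big),
\end{aligned}
$$

where the second step uses (2) and $\mathbb E|g_m|\le\|g_m\|$. Finally, $2\min\{x,1-x\}\le h_b(x)$ implies that $\mathsf{BER}(X_0\mid Y_0)\le\frac12H(X_0\mid Y_0)=\frac12(1-C)$. Combining these bounds with (10) proves (8). ∎

## Appendix: Comparison with Earlier Proofs

The proof in [1] embeds the channel in a continuous family. It then uses generalized extrinsic information transfer functions, their series expansions, two influence bounds, and an area theorem. None of these is needed in [6], in [8], or here.

These three shorter proofs all contain versions of Lemmas 2 and 8. They differ in how weak information from a short code is turned into reliable information for a long one.

| Step | Abbe–Sandon [6] | Pfister [8] | This paper |
|---|---|---|---|
| Random codeword | Removed using channel symmetry | Removed using channel symmetry | Kept, via Fubini's theorem |
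| Subspaces | All of one dimension, with inclusion probabilities | All of one dimension, with fractional weights | Three at a time |
| Auxiliary decoder | Majority vote of local decisions | Combination of local likelihood ratios | None |
| Control of overlaps | Efron–Stein decomposition and a covariance bound | Finner's inequality | Bessel's inequality |
| Error estimate | Chebyshev's inequality | Chernoff bound, then a comparison of Bhattacharyya parameters with information | Cauchy–Schwarz, then $\ln(1+x)\le x$ |

The present proof thus drops two stages of the earlier arguments: the reduction to a fixed codeword and the construction of a decoder. It also replaces their main analytic tool by the two-paragraph proof of Lemma 5. In exchange for its additional steps, [8] obtains vanishing block error on BMS channels. The theorem of [1] can be proved without those steps, and omitting the first of them is what removes the hypothesis of channel symmetry.
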